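\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\Seq}{\mathbf{S}_{\rm eq}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\cl}{\mathcal}
\newcommand{\ul}{\underline}

\begin{document}

\title[Regional proximality for higher rank lattices]{The regionally proximal relation for minimal actions of higher rank lattices}
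\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regionally proximal relation, equicontinuous structure relation, minimal t.d.s, higher rank lattice, Bruhat cell, Bohr set.}
\subjclass[2020]{37B05, 22E40, 37A15}

\begin{abstract}
We characterize the irreducible lattices in semisimple Lie groups for which the regionally proximal relation is an equivalence relation in every minimal action. This was known to hold for amenable groups and to fail for free groups. More precisely, we compute the least $k$ such that the $k$-fold composition of the regionally proximal relation is always the equicontinuous structure relation. In rank one there is no such $k$. In higher rank it is determined by products of two opposite unipotent subgroups in finite covers of the ambient group. In particular the relation is always an equivalence relation for $\SL_n(\Z)$ if and only if $n\ge4$, and for $\Sp_{2n}(\Z)$ if and only if $n\ge3$. For these groups we also identify the higher order regionally proximal relations, and show that $SS^{-1}SS^{-1}$ contains a subgroup of finite index whenever $S$ is syndetic.
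\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General background}

Ellis and Gottschalk \cite{EG60} showed that the maximal equicontinuous factor of a system $(\Gamma,X)$ is the quotient of $X$ by $\Seq(X)$, the closed invariant equivalence relation generated by the regionally proximal relation $\RP(X)$. This describes the factor explicitly only when $\RP(X)$ is already transitive. For minimal systems, transitivity was proved by Veech \cite{V68} for abelian groups, by Ellis and Keynes \cite{EK71} for point-distal systems, by Veech \cite{V77} and Ellis under the Bronstein condition, and by McMahon \cite{M78} in the presence of an invariant measure. The last result covers all amenable groups. For a free group, McMahon \cite{M76} gave a minimal action in which transitivity fails.

Glasner, Gutman and Ye \cite{GGY}, building on \cite{HKM,SY}, circumvented this failure with relations $\NRP^{[d]}(X)$ that are equivalence relations for minimal actions of every group. These relations detect nilpotent structure only. For a perfect group such as $\SL_n(\Z)$, $n\ge3$, they equal $X\times X$. Thus the original question remained: for which groups is $\RP(X)$ transitive in all minimal actions? See \cite[Section 1.3]{BDGL} for a recent statement of what is unknown beyond amenability. We know of no non-amenable discrete group for which a positive answer had been obtained.

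In this article we answer the question for all irreducible lattices in semisimple Lie groups. Let $\Gamma<G$ be such a lattice, and let $N,N^-$ be opposite maximal unipotent subgroups. Our main result, Theorem \ref{thm:main}, implies that the following are equivalent:
\begin{enumerate}
\item $\RP(X)$ is an equivalence relation for every minimal action of $\Gamma$.
\item $G$ has real rank at least two, and $NN^-N$ is dense in every finite cover of $G$ to which a finite index subgroup of $\Gamma$ lifts.
\end{enumerate}
The theorem also gives the exact number of regionally proximal steps needed to reach $\Seq(X)$. Nothing is assumed about $X$ except minimality.

Condition (2) can be checked. It holds for every lattice in $\SL_n(\R)$, $n\ge4$, and for every irreducible lattice in a complex semisimple group of rank at least two. It fails for $\SL_3(\Z)$. For this group $\Seq=\RP\circ\RP$ in every minimal action, and an action on a finite union of $3$-spheres needs both steps.

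When (1) holds, the higher order relations $\RP^{[d]}(X)$ of \cite[Section 8.2]{GGY} are equivalence relations as well. Moreover the theorem of Bogolyubov and F\o lner \cite{F54} on fourfold difference sets holds for syndetic subsets of $\Gamma$, although $\Gamma$ has no invariant mean.

The proof replaces the missing invariant measure by an equivariant family of measures indexed by $G/AN$. An invariant relation on $X$ then yields a finite rank bundle over $\Gamma\backslash G$ on which both $AN$ and $AN^-$ act. In higher rank these two actions come from the universal cover of $G$. This reduces the problem to a computation with Bruhat cells.

Several ideas are borrowed. Extracting finite rank bundles from an invariant kernel goes back to Furstenberg \cite{F77}. The use of pairs of boundary points and Mautner's lemma follows Burger and Monod \cite{BM}; see also \cite{GLMR}. Our gluing of root subgroups is a measurable analogue of the method of Damjanovi\'c--Katok \cite{DK}, Vinhage \cite{Vin} and Vinhage--Wang \cite{VW} for H\"older cocycles, and uses an argument of Steinberg \cite{St}. Bounded powers of thick sets, and their obstruction by covers and quasimorphisms, have been studied in model theory \cite{Gis,GK,Hru}. The count of cells that we need for $\SL_n$ is contained in the work of Alves and Saldanha \cite{AS}; we include a short proof.

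\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:width} defines the width of a group and states the main theorem. Section \ref{sec:zero} proves a zero-one law for invariant relations, from which Section \ref{sec:upper} derives the upper bound in the main theorem. Section \ref{sec:lower} gives the lower bound. Section \ref{sec:examples} computes the width in examples, and Section \ref{sec:appl} treats higher order relations and Bohr sets. Section \ref{sec:open} lists open questions. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The underlying system}

A \textbf{topological dynamical system} (t.d.s) $(\Gamma,X)$ is an action of a countable group by homeomorphisms of a compact Hausdorff space. The \textbf{regionally proximal relation} is
\[
\RP(X)=\bigcap_{O}\overline{\Gamma O},
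\]
where $O$ runs over the neighborhoods of the diagonal in $X\times X$. It does not change when $\Gamma$ is replaced by a subgroup of finite index. We write $\RP(X)^k$ for the set of pairs $(x_0,x_k)$ joined by a chain with $(x_{i-1},x_i)\in\RP(X)$, $1\le i\le k$. By \cite{EG60}, $\RP(X)^k\subset\Seq(X)$, and $\RP(X)$ is an equivalence relation exactly when it equals $\Seq(X)$.

\subsection{Semisimple groups}

Throughout, $G$ is a connected semisimple Lie group with finite center and no compact factors. Fix an Iwasawa decomposition $G=KAN$. Let $N^-$ be the opposite of $N$, let $M$ be the centralizer of $A$ in $K$, and put
\[
B=AN,\qquad B^-=AN^-.
\]
These groups $B,B^-$ lift isomorphically to every cover of $G$, and we use the same letters for the lifts. Let $w_0\in K$ represent the longest element of the Weyl group, and put $a^*=w_0^{-1}aw_0$ for $a\in A$.

A \textbf{root} means an indivisible restricted root $\alpha$. Its root group is $U_\alpha=\exp(\mathfrak g_\alpha+\mathfrak g_{2\alpha})$. The root groups generate $G$. For a set $\Psi$ of roots, $U_\Psi$ is the group generated by the $U_\alpha$, $\alpha\in\Psi$. We use the following standard facts \cite{BT}.
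\begin{enumerate}
\item[(G1)] If $\Psi$ lies in an open half-space, some $a\in A$ satisfies $a^jua^{-j}\to e$ for all $u\in U_\Psi$.
\item[(G2)] If $\beta\ne\pm\alpha$ and $\Psi$ is the set of roots in $\R_{>0}\beta+\R\alpha$, then $U_\alpha$ and $U_{-\alpha}$ normalize $U_\Psi$.
\item[(G3)] For $e\ne u\in U_{-\alpha}$ there are unique $u',u''\in U_\alpha$ such that $m(u)=u'uu''$ normalizes $A$. It induces the reflection $s_\alpha$.
\item[(G4)] $G=N\,N_G(A)\,N$, and $NvNv'N=Nvv'N$ when the lengths of $v,v'\in N_G(A)$ add. The cell $D=N(Mw_0)B$ is open, dense and conull.
\end{enumerate}

\begin{lem}[Mautner]\label{lem:mautner}
Let $H$ be one of $AU_\alpha$, $B$, $B^-$, $G$. In a continuous unitary representation of $H$, an eigenvector of $A$ is fixed by every root group contained in $H$. If $H=G$, it is fixed by $G$.
\end{lem}

\begin{proof}
For such a vector $v$, and $a$ as in (G1), we have $\|uv-v\|=\|a^jua^{-j}v-v\|\to0$.
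\end{proof}

\subsection{Lattices}

From now on $\Gamma$ is an irreducible lattice in $G$, and $\Omega=\Gamma\backslash G$ carries its invariant probability measure. We quote the following results.
\begin{itemize}
\item Every closed non-compact subgroup of $G$ is ergodic on $\Omega$ (Moore; see \cite[Theorem 2.2.6]{Z}).
\item $\Gamma$ acts minimally on $G/MB$ \cite[Lemma 8.5]{Mos}.
\item $\Gamma$ is finitely generated, and in rank at least two its abelianization is finite \cite{Mar}.
\end{itemize}

For a finite dimensional unitary representation $\rho$ of $\Gamma$, let $\Ind\rho$ be the Hilbert space of functions on $G$ with $f(\gamma g)=\rho(\gamma)f(g)$ that are square integrable over $\Omega$. The group $G$ acts on it by right translation. Characters of $B$ are always continuous and unitary; they are trivial on $N=[B,B]$. Lemma \ref{lem:mautner} gives:

\begin{cor}\label{cor:const}
If $f\in\Ind\rho$ and $f(\cdot\,b)=\psi(b)f$ for a character $\psi$ of $B$, then $f$ is almost everywhere constant.
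\end{cor}

\section{The width of the regionally proximal relation}\label{sec:width}

\subsection{The width of a group}

\begin{defn}
The \textbf{width} $\wid(\Gamma)$ is the least $k\ge1$ such that $\Seq(X)=\RP(X)^k$ for every minimal t.d.s $(\Gamma,X)$. It is $\infty$ if there is no such $k$.
\end{defn}

Thus $\wid(\Gamma)=1$ means that $\RP(X)$ is an equivalence relation for all minimal actions of $\Gamma$.

\subsection{Triangular products}

\begin{defn}
Let $\Sigma=\overline{NN^-N}$. We denote by $\kappa(G)$ the least $k\ge1$ such that $\Sigma^k=G$.
\end{defn}

Fix a reduced expression $s_{\alpha_1}\cdots s_{\alpha_\ell}$ for the longest element of the Weyl group. The roots $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$ list the positive roots. Put
\[
\cl W=\{m(u_1)\cdots m(u_\ell):\ e\ne u_j\in U_{-\alpha_j}\}\subset Mw_0A .
\]
The following lemma is proved in the Appendix.

\begin{lem}\label{lem:sigma}\leavevmode
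\begin{enumerate}
\item $\cl WA=\cl W$, $\ \cl W\subset N(N^-\cap D)N$, and $\Sigma=\overline{N\cl WN}$.
\item $\Sigma=\Sigma^{-1}=B\Sigma B$. Each $\Sigma^k$ is closed, and $\kappa(G)<\infty$.
\item For each $k$, the finite connected covers $G'\to G$ with $\kappa(G')\le k$ have bounded degree.
\end{enumerate}
\end{lem}

\subsection{The main theorem}

\begin{defn}
A finite connected cover $G'\to G$ is \textbf{admissible} if some subgroup of $G'$ is mapped isomorphically onto a finite index subgroup of $\Gamma$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\Gamma$ be an irreducible lattice in $G$. If $G$ has real rank one, then $\wid(\Gamma)=\infty$. If $G$ has real rank at least two, then
\[
\wid(\Gamma)=\sup\{\kappa(G'):\ G'\to G\text{ is admissible}\}.
\]
\end{thm}

In Section \ref{sec:examples} we deduce:

\begin{thm}\label{thm:examples}\leavevmode
\begin{enumerate}
\item $\wid(\Gamma)=1$ for every irreducible lattice in a complex semisimple group of rank at least two.
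\item $\wid(\Gamma)=1$ for every lattice in a split real simple group of type $A_n$ $(n\ge3)$, $B_n$ or $D_n$ $(n\ge4)$, $E_6$, $E_7$ or $E_8$.
\item The width of $\SL_n(\Z)$ is $\infty$ for $n=2$, is $2$ for $n=3$, and is $1$ for $n\ge4$.
\item The width of $\Sp_{2n}(\Z)$ is $2$ for $n=2$, and is $1$ for $n\ge3$.
\end{enumerate}
\end{thm}

\section{A zero-one law for invariant relations}\label{sec:zero}

In this section $G$ has real rank at least two. Let $\tilde G$ be its universal cover and $\tilde\Gamma$ the preimage of $\Gamma$. We assume:
\begin{equation}\label{eq:sat}
\text{every finite dimensional unitary representation of $\tilde\Gamma$ factors through $\Gamma$.}
\end{equation}
In Section \ref{sec:upper} this will be arranged by passing to an admissible cover.

\subsection{Gluing two opposite actions}

Let $\cl V=L^2(\Omega,\C^d)$, viewed as an $L^\infty(\Omega)$-module. A unitary $v$ of $\cl V$ \textbf{covers} $g\in G$ if $v\varphi v^{-1}=\varphi(\cdot\,g)$ for all $\varphi\in L^\infty(\Omega)$. Let $\cl U$ be the group of such pairs $(v,g)$, with the strong topology on the first coordinate, and let $p:\cl U\to G$ be the projection. The kernel of $p$ is the unitary group of $L^\infty(\Omega,M_d(\C))$.

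Give this algebra the inner product $\int\operatorname{tr}(c^*c')$. It is preserved by conjugation by $\cl U$, and on bounded sets it defines the strong topology.

\begin{prop}\label{prop:glue}
Suppose that continuous homomorphisms $B\to\cl U$ and $B^-\to\cl U$, both written $b\mapsto\hat b$, agree on $A$ and satisfy $p(\hat b)=b$. Then $\cl V$ is a finite orthogonal sum of submodules, each of which can be identified with some $\Ind\rho$ so that
\[
\hat bf=\psi(b)f(\cdot\,b)\qquad(b\in B)
\]
for a character $\psi$ of $B$.
\end{prop}

\begin{proof}
\emph{Step 1: contraction determines a lift.}
Suppose $v,v'\in\cl U$ have $p(v)=p(v')$, and that there are $y_j\in\cl U$ with $y_jvy_j^{-1}\to1$ and $y_jv'y_j^{-1}\to1$. Then $v=v'$. Indeed $c=v^{-1}v'$ lies in $\ker p$, and $\|c-1\|=\|y_jcy_j^{-1}-1\|\to0$.

Every root group lies in $B$ or $B^-$, so it has a lift $\hat U_\alpha$. If $\Psi$ lies in an open half-space, then by (G1) one element $\hat a$ contracts all the $\hat U_\alpha$, $\alpha\in\Psi$. Hence every relation among elements of these root groups holds for their lifts, and $u\mapsto\hat u$ extends to a homomorphism on $U_\Psi$.

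Now take $\Psi$ as in (G2). Each of $\Psi\cup\{\alpha\}$ and $\Psi\cup\{-\alpha\}$ lies in an open half-space. Therefore
\begin{equation}\label{eq:conj}
\hat u\,\hat y\,\hat u^{-1}=\widehat{uyu^{-1}}\qquad(u\in U_{\pm\alpha},\ y\in U_\Psi).
\end{equation}

\emph{Step 2: the commutant.}
Let $\cl A_\alpha$ be the $*$-algebra of elements of $L^\infty(\Omega,M_d(\C))$ that commute with $\hat U_\beta$ for all $\beta\ne\pm\alpha$. Such a $\beta$ exists since the rank is at least two. For $c,c'\in\cl A_\alpha$ the function $\operatorname{tr}(c^*c')$ is $U_\beta$-invariant, hence constant by Moore's theorem. An orthonormal family in $\cl A_\alpha$ is therefore orthonormal at almost every point, so $\dim\cl A_\alpha\le d^2$.

By \eqref{eq:conj}, the groups $AU_{\alpha}$ and $AU_{-\alpha}$ act unitarily on $\cl A_\alpha$ by conjugation. This space is spanned by eigenvectors of $A$, so $U_{\pm\alpha}$ acts trivially by Lemma \ref{lem:mautner}. Thus $\cl A_\alpha$ equals the algebra $\cl A$ of elements commuting with all lifted root groups. Its unitary group $C$ is a compact Lie group.

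\emph{Step 3: the reflections.}
Let $\cl N$ be the group of $v\in\cl U$ such that $g=p(v)$ normalizes $A$ and
\[
v\hat yv^{-1}=\widehat{gyg^{-1}}\quad\text{for every element $y$ of a root group.}
\]
It contains $\hat A$, and $\cl N\cap\ker p=C$. For $m=m(u)=u'uu''$ as in (G3), put $\hat m=\hat m(u)=\hat u'\hat u\hat u''$. We claim that $\hat m\in\cl N$.

For $y\in U_\beta$ with $\beta\ne\pm\alpha$, the required identity follows from \eqref{eq:conj}. Consequently, for $a\in A$, the elements $\hat m\hat a\hat m^{-1}$ and $\widehat{mam^{-1}}$ act in the same way on these $\hat U_\beta$. By Step 2 they differ by an element of $C$.

Now let $y\in U_{\pm\alpha}$ and choose $a_j\in A$ with $a_jya_j^{-1}\to e$. The sequence $\hat m\hat a_j\hat m^{-1}$ contracts $\hat m\hat y\hat m^{-1}$. It also contracts $\widehat{mym^{-1}}$, because $C$ commutes with the lifted root groups. By Step 1 these two elements are equal. This proves the claim.

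\emph{Step 4: the set $\cl G=\hat N\cl N\hat N$ is a group.}
It is closed under inversion, and under left multiplication by $\hat N$ and by $\cl N\cap p^{-1}(MA)$. The latter group and the elements $\hat m(u)$ for simple $\alpha$ generate $\cl N$. So it suffices to show $\hat m\cl G\subset\cl G$ for such an element $\hat m$.

Write $N=N'U_\alpha$, where $N'$ is generated by the other positive root groups. As $\hat m$ normalizes $\hat N'$, we need only show that $\hat m\hat yv\in\cl G$ for $e\ne y\in U_\alpha$ and $v\in\cl N$. This is clear if $v^{-1}\hat U_\alpha v\subset\hat N$. Otherwise $v'=\hat mv$ satisfies $v'^{-1}\hat U_\alpha v'\subset\hat N$. With $y'=mym^{-1}\in U_{-\alpha}$ we then have
\[
\hat m\hat yv=\hat y'v'\in\hat U_\alpha\,\hat m(y')\,\hat U_\alpha v'\subset\hat N\,\hat m(y')v'\,\hat N\subset\cl G.
\]

Thus $\cl G$ is a group containing all lifted root groups, and $p(\cl G)=G$. If $p(\hat nv\hat n')=e$, then $p(v)\in N\cap N_G(A)=\{e\}$. So $v\in C$ and $nn'=e$. Hence $\cl G\cap\ker p=C$.

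\emph{Step 5: splitting.}
The group $G$ is the union of the images of countably many product maps $U_{\gamma_1}\times\cdots\times U_{\gamma_r}\to G$. By Sard's theorem one of them is a submersion at some point. These maps lift continuously to $\cl G$, so $p:\cl G\to G$ has a continuous local section. Thus $\cl G$ is locally homeomorphic to $G\times C$, and hence is a Lie group. By Levi's theorem the Lie algebra extension splits. We obtain a continuous homomorphism $\Pi:\tilde G\to\cl G$ such that $p\circ\Pi$ is the covering map.

The group $\cl G$ normalizes $C$ and its span $\cl A$. As $\tilde G$ has no nontrivial finite dimensional unitary representations, $\Pi(\tilde G)$ centralizes $\cl A$. Therefore $\tau(b)=\hat b\,\Pi(b)^{-1}$ is a continuous homomorphism $B\to C$. Its image is abelian, since $B$ is connected and solvable and $C$ is compact.

The joint eigenspaces of $\tau$ are $\Pi$-invariant submodules of $\cl V$. By Mackey's imprimitivity theorem, each is induced from a unitary representation of $\tilde\Gamma$ of dimension at most $d$. By \eqref{eq:sat} this is a representation of $\Gamma$.
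\end{proof}

\subsection{The zero-one law}

Let $L$ be a compact metrizable group and $T$ a compact metrizable abelian group. Let $\rho:\Gamma\to L$ and $\chi:B\to T$ be continuous homomorphisms with dense images. Suppose that $\iota$ is a continuous automorphism of $T$ with $\iota\chi(a)=\chi(a^*)$ for $a\in A$; it is an involution. We call the unimodular group
\[
\GG=G\times L\times T,
\]
together with these data, a \textbf{model}. Extend $\iota$ to $\GG$ by letting it fix $G\times L$, and put
\[
\ul\gamma=(\gamma,\rho(\gamma),e),\qquad \ul b=(b,e,\chi(b))\qquad(\gamma\in\Gamma,\ b\in B).
\]

\begin{thm}\label{thm:zero}
Let $(\Gamma,X)$ be a metrizable t.d.s. There are a model $\GG$ and a measurable family $(\mu_z)_{z\in\GG}$ of probability measures on $X$ such that:
\begin{enumerate}
\item for all $\gamma\in\Gamma$ and $b\in B$, $\ \mu_{\ul\gamma z\ul b}=\gamma\mu_z$ for almost every $z$;
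\item for every $\Gamma$-invariant Borel set $R\subset X\times X$,
\[
(\mu_z\times\mu_{z'})(R)\in\{0,1\}\quad\text{for almost every }(z,z').
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y=\Gamma\backslash(G\times X)$, with $G$ acting by right translation on the first coordinate. The probability measures on $Y$ that project to the invariant measure of $\Omega$ form a non-empty compact convex set. As $B$ is amenable, some of them are $B$-invariant. Let $\lambda$ be an extreme point among these. It is ergodic, because $B$ is ergodic on $\Omega$. Its lift to $G\times X$ has the form $\int\delta_g\times\nu_g\,dg$, where $\nu_{\gamma gb}=\gamma\nu_g$ almost everywhere.

Call a measurable map $F:G\times X\to\C^d$ an \textbf{eigenfunction} if
\[
F(\gamma gb,\gamma x)=\psi(b)\rho(\gamma)F(g,x)
\]
almost everywhere, for a unitary representation $\rho$ of $\Gamma$ and a character $\psi$ of $B$. Consider the $\sigma$-algebra generated by the coordinate $g$ and all eigenfunctions. By separability it is generated, modulo null sets, by $g$ and countably many eigenfunctions $F_j$, with data $\rho_j,\psi_j$. Put $\mathbf F=(F_j)_j$. Let $\cl E_g\subset L^2(\nu_g)$ be the space of functions measurable with respect to $\mathbf F(g,\cdot)$.

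\emph{Claim.} If $R$ is an invariant Borel set, then $1_R\in\cl E_g\otimes\cl E_{g'}$, as an element of $L^2(\nu_g\times\nu_{g'})$, for almost every $(g,g')$.

Fix $\sigma\in Mw_0$. The measure $\lambda^-$ on $Y$ with fibers $\nu_{g\sigma}$ is invariant under $\sigma B\sigma^{-1}=B^-$. Define $\mathsf S:L^2(\lambda^-)\to L^2(\lambda)$ by
\[
(\mathsf Sf)(g,x)=\int1_R(x,y)f(g,y)\,d\nu_{g\sigma}(y).
\]
This is well defined since $R$ is invariant. The operator $\mathsf S$ is $L^\infty(\Omega)$-linear, commutes with $A$, and is Hilbert--Schmidt on each fiber. By the ergodicity of $A$ on $\Omega$, its fiberwise singular values and their multiplicities are almost everywhere constant. For a nonzero singular value $\theta$, put
\[
\cl V^+=\ker(\mathsf S\mathsf S^*-\theta^2),\qquad \cl V^-=\ker(\mathsf S^*\mathsf S-\theta^2).
\]
These are $A$-invariant submodules of the same constant finite rank, and $\theta^{-1}\mathsf S$ is an $A$-equivariant unitary module map from $\cl V^-$ onto $\cl V^+$.

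The orthogonal projection onto $\cl V^+$ has an integral kernel in $L^2(\lambda\times_\Omega\lambda)$. This kernel is fixed by $A$, so it is fixed by $N$ by Lemma \ref{lem:mautner}. Thus $\cl V^+$ is $B$-invariant. Likewise $\cl V^-$ is $B^-$-invariant. Transporting the action of $B^-$ to $\cl V^+$, we may apply Proposition \ref{prop:glue}.

It shows that $\cl V^+$ is a sum of images of module isometries $I:\Ind\rho\to L^2(\lambda)$ with $(If)(gb,x)=\psi(b)\,I(f(\cdot\,b))(g,x)$. A module map acts fiberwise, so
\[
(If)(g,x)=\langle f(g),F(g,x)\rangle
\]
for a measurable $F$ with $F(\gamma g,\gamma x)=\rho(\gamma)F(g,x)$. The intertwining property says that $F(gb,x)=\overline{\psi(b)}F(g,x)$. So $F$ is an eigenfunction, and almost every fiber of $\cl V^+$ lies in $\cl E_g$. Taking all $\theta$, we get
\[
1_R\in\cl E_g\otimes L^2(\nu_{g\sigma})\quad\text{for almost every }g.
\]

Let $s=n\sigma b\in D$. Replacing $g$ by $gn$ shows that $1_R\in\cl E_g\otimes L^2(\nu_{gs})$ for almost every $g$. Since $D$ is conull, Fubini's theorem gives $1_R\in\cl E_g\otimes L^2(\nu_{g'})$ for almost every $(g,g')$. Applying this also to the flip of $R$ proves the claim.

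We now build the model. Let $\rho=(\rho_j)_j$ and $\chi(an)=(\psi_j(a),\psi_j(a^*))_j$. Let $L$ and $T$ be the closures of their images, and let $\iota$ exchange the entries of each pair. The compact group $L\times T$ acts on the target of $\mathbf F$, with $T$ acting through the first entries, and
\[
\mathbf F(\gamma gb,\gamma x)=\rho(\gamma)\chi(b)\mathbf F(g,x).
\]
As $\lambda$ is ergodic, $\mathbf F$ takes almost all its values in one orbit $(L\times T)v_0$.

Let $\eta_g$ be the distribution of $\mathbf F(g,\cdot)$ under $\nu_g$. Let $\Theta$ be a continuous equivariant map from this orbit to a nontrivial irreducible representation of $L\times T$. By Corollary \ref{cor:const}, $g\mapsto\int\Theta\,d\eta_g$ is constant. Its value is then fixed by $L\times T$, so it is zero. By the Peter--Weyl theorem, $\eta_g$ is the invariant measure on the orbit for almost every $g$. We may therefore define, for almost every $(g,l,t)$, the conditional measure
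\[
\mu_{(g,l,t)}=\nu_g\bigl(\,\cdot\mid\mathbf F(g,\cdot)=ltv_0\bigr).
\]
Property (1) follows from the uniqueness of disintegration, and (2) follows from the claim.
\end{proof}

\section{The upper bound on the width}\label{sec:upper}

\subsection{Neighborhoods of the diagonal}

Let $G$, $X$ and $(\mu_z)$ be as in Theorem \ref{thm:zero}. We write $z=(g,l,t)$ and $z'=(g',l',t')$, and denote Haar measure by $|\cdot|$.

\begin{prop}\label{prop:nbhd}
Let $R\subset X\times X$ be an open invariant neighborhood of the diagonal. There are an open set $\Sigma'\subset G$ containing $N\cl WN$ and an identity neighborhood $O\subset L$ such that $(\mu_z\times\mu_{z'})(R)=1$ for almost every $(z,z')$ with
\[
g^{-1}g'\in\Sigma'\quad\text{and}\quad l^{-1}l'\in O.
\]
\end{prop}

\begin{proof}
First, $\ul A$ is ergodic on $\ul\Gamma\backslash\GG$. To see this, expand an invariant $L^2$ function in characters of $T$. Each coefficient is an eigenvector of $A$ in $L^2(\Gamma\backslash(G\times L))$, so it is $G$-invariant by Lemma \ref{lem:mautner}. As $\rho$ and $\chi$ have dense images, the coefficient is constant, and it vanishes unless the character is trivial.

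For $s\in D\times L\times T$ put
\[
\phi_s(z)=(\mu_z\times\mu_{\iota(zs)})(R).
\]
This function is left $\ul\Gamma$-invariant. Write the $G$-coordinate of $s$ as $s_G=n\sigma b_0$, with $n\in N$, $\sigma\in Mw_0$, $b_0\in B$. For $b=nan^{-1}$, $a\in A$, the element $b'=s_G^{-1}bs_G$ lies in $a^*N$. Hence
\[
\iota(z\,\ul b\,s)=\iota(zs)\,\ul{b'}.
\]
By Theorem \ref{thm:zero}(1), $\phi_s$ is right invariant under a conjugate of $\ul A$. So $\phi_s$ is almost everywhere equal to a constant $r(s)$. The same property of $\mu$ gives
\begin{equation}\label{eq:bi}
r\bigl(\ul{b_1}\,s\,\iota(\ul{b_2})\bigr)=r(s)\qquad(b_1,b_2\in B).
\end{equation}
Let $\cl P$ be the interior of $\{s\in D\times L\times T:r(s)>0\}$. It is invariant under the maps in \eqref{eq:bi}.

Cover $X$ by finitely many open sets $V$ with $V\times V\subset R$. For one of them there is a set $E\subset\GG$ of finite positive measure on which $\mu_z(V)>0$. The function $f(s)=|Es\cap\iota E|$ is continuous on $\GG$. If $s_G\in D$ and $f(s)>0$, then $\phi_s>0$ on a set of positive measure, so $r(s)>0$. Writing $E_{g,l}\subset T$ for the slices of $E$, we have
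\[
\int_Tf(e,e,t)\,dt=\int_{G\times L}|E_{g,l}|^2\,dg\,dl>0.
\]
Hence there are open identity neighborhoods $O_G\subset G$ and $O_L\subset L$, and a non-empty open set $O_T\subset T$, such that
\[
(O_G\cap D)\times O_L\times O_T\subset\cl P.
\]

Let $u\in N^-\cap D$, $l\in O_L$ and $t\in O_T$. Choose $a_0\in A$ with $a_0^{-j}ua_0^j\to e$. Since $T$ is compact, $\chi(a_0^j)\to e$ along a subsequence. So for a suitable power $a$ of $a_0$,
\[
\ul a^{-1}(u,l,t)\,\iota(\ul a)=\bigl(a^{-1}ua,\ l,\ t\,\chi(a)^{-1}\iota\chi(a)\bigr)\in\cl P.
\]
Thus $(u,l,t)\in\cl P$. Lemma \ref{lem:sigma}(1) now gives $\cl W\times O_L\times O_T\subset\cl P$.

Since $\cl WA=\cl W$, right multiplication by $\iota(\ul A)$ allows us to replace $O_T$ by $O_T\,\iota\chi(A)=T$. Therefore $N\cl WN\times O_L\times T\subset\cl P$. Let $O\subset O_L$ be a compact identity neighborhood, and put
\[
\Sigma'=\{g\in G:\ \{g\}\times O\times T\subset\cl P\}.
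\]
This set is open by compactness, and it contains $N\cl WN$. For the pairs in the statement, $z^{-1}\iota(z')\in\cl P$. By Fubini's theorem $(\mu_z\times\mu_{z'})(R)>0$ for almost all of them. By Theorem \ref{thm:zero}(2) the value is $1$.
\end{proof}

\subsection{Chains of regionally proximal pairs}

\begin{prop}\label{prop:upper}
Suppose that $G$ has real rank at least two and $\kappa(G')\le k$ for all admissible covers. Then $\wid(\Gamma)\le k$.
\end{prop}

\begin{proof}
We first arrange \eqref{eq:sat}. Let $Z=\ker(\tilde G\to G)$. For each finite index subgroup $\Lambda<\tilde\Gamma$, the cover $\tilde G/(\Lambda\cap Z)$ is admissible. By Lemma \ref{lem:sigma}(3) the indices $[Z:\Lambda\cap Z]$ are bounded. Choose $\Lambda$ with the largest such index. Then $Z_0=\Lambda\cap Z$ is contained in every finite index subgroup of $\tilde\Gamma$.

By Malcev's theorem, finitely generated linear groups are residually finite. So every finite dimensional representation of $\tilde\Gamma$ is trivial on $Z_0$. Replace $(G,\Gamma)$ by $(\tilde G/Z_0,\tilde\Gamma/Z_0)$. The new lattice maps onto the old one, so it has at least the same minimal systems. Now \eqref{eq:sat} holds and $\Sigma^k=G$.

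Let $(\Gamma,X)$ be minimal and let $(x,y)\in\Seq(X)$. By Lemma \ref{lem:metric} we may assume that $X$ is metrizable. Take $\GG$ and $(\mu_z)$ from Theorem \ref{thm:zero}. For open sets $U\subset X$ and $Q\subset L$, put
\[
E(U,Q)=\{z\in G\times Q\times T:\ \mu_z(U)>0\}.
\]
Let $J\subset X\times L$ be the set of points all of whose open neighborhoods $U\times Q$ have $|E(U,Q)|>0$. This is the support of a non-zero measure, and it is closed and $\Gamma$-invariant.

We claim that $(x,l_0),(y,l_0)\in J$ for some $l_0\in L$. Take a minimal subset $J_0\subset J$, which projects onto $X$, and let $H=\{h\in L:J_0h=J_0\}$. Each right translate of $J_0$ is minimal, so it equals $J_0$ or is disjoint from it. Hence the fibers of $J_0$ over $X$ are cosets of $H$. They define an equivariant map $X\to L/H$ with closed graph. As $L/H$ is equicontinuous, $x$ and $y$ have the same image. This proves the claim.

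Let $R$ be an open invariant neighborhood of the diagonal, and let $U\ni x$ and $V\ni y$ be open. Take $\Sigma'$ and $O$ from Proposition \ref{prop:nbhd}, and an open set $Q\ni l_0$ with $Q^{-1}Q\subset O$. Let $E_1,E_2\subset G$ be sets of finite positive measure over which $E(U,Q)$ and $E(V,Q)$, respectively, have slices of positive measure.

Since $\Sigma\subset\overline{\Sigma'}$, the open set $\Sigma'^k$ is dense in $G$. The function $s\mapsto|E_1s\cap E_2|$ is continuous and not identically zero, so its integral over $\Sigma'^k$ is positive. Thus $g_0^{-1}g_k\in\Sigma'^k$ for a set of pairs $(g_0,g_k)\in E_1\times E_2$ of positive measure. For each such pair, the tuples $(g_1,\dots,g_{k-1})$ with all $g_{i-1}^{-1}g_i\in\Sigma'$ form a non-empty open set.

By Fubini's theorem and Proposition \ref{prop:nbhd}, there are $z_0,\dots,z_k\in G\times Q\times T$ with
\[
\mu_{z_0}(U)>0,\qquad\mu_{z_k}(V)>0,\qquad(\mu_{z_{i-1}}\times\mu_{z_i})(R)=1\quad(1\le i\le k).
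\]
Sampling from $\mu_{z_0}\times\cdots\times\mu_{z_k}$ yields points $x_0\in U$, $x_1,\dots,x_{k-1}$, $x_k\in V$ with all $(x_{i-1},x_i)\in R$.

Apply this with $R=\Gamma\{(\xi,\xi'):\operatorname{dist}(\xi,\xi')<1/j\}$, and with $U,V$ the balls of radius $1/j$ about $x,y$. A limit point of the resulting chains, as $j\to\infty$, shows that $(x,y)\in\RP(X)^k$.
\end{proof}

\section{Minimal systems of large width}\label{sec:lower}

\subsection{The system $G/B$}

\begin{prop}\label{prop:lower}
If $G'\to G$ is admissible, then $\wid(\Gamma)\ge\kappa(G')$.
\end{prop}

\begin{proof}
Let $\Gamma_0<\Gamma$ be a finite index subgroup that lifts to $G'$. We regard it as an irreducible lattice in $G'$, and take $M$ and $\Sigma$ in $G'$. Consider the compact space $X_0=G'/B$.

The system $(\Gamma_0,X_0)$ is an extension of the minimal system $G'/MB$ by the compact group $M$, so it is a union of minimal sets. By Moore's theorem it has a dense orbit. Hence it is minimal. By Corollary \ref{cor:const}, every continuous equivariant map from $X_0$ to a finite dimensional unitary representation of $\Gamma_0$ is constant. Therefore $\Seq(X_0)=X_0\times X_0$.

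Let $O$ be a compact identity neighborhood in $M$. The set $\Sigma O$ is closed and $B$-bi-invariant, and it contains the identity neighborhood $N^-BO$ of $G'$. Thus
\[
\{(gB,hB):\ g^{-1}h\in\Sigma O\}
\]
is a closed invariant neighborhood of the diagonal, and it contains $\RP(X_0)$. Shrinking $O$, we see that $g^{-1}h\in\Sigma$ for all regionally proximal pairs $(gB,hB)$. So $\RP(X_0)^k=X_0\times X_0$ forces $\Sigma^k=G'$.

Finally let $X=\Gamma\times_{\Gamma_0}X_0$. This is a minimal $\Gamma$-system made of finitely many clopen copies of $X_0$. A regionally proximal chain starting in $X_0$ is a chain for $(\Gamma_0,X_0)$, whereas $X_0\times X_0\subset\Seq(X)$.
\end{proof}

\subsection{Lattices of rank one}

A \textbf{quasimorphism} is a function $q:\Gamma\to\R$ for which $|q(gh)-q(g)-q(h)|$ is bounded. A lattice in a group of real rank one has a quasimorphism that is not at bounded distance from any homomorphism \cite{Fuj}.

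\begin{prop}\label{prop:qm}
A countable group with such a quasimorphism has infinite width.
\end{prop}

\begin{proof}
Suppose the width is $k<\infty$. Rescale $q$ so that $|q(gh)-q(g)-q(h)|\le\delta$, where $(6k+4)\delta<1$. Let $\|\cdot\|$ be the distance to $0$ in $\R/\Z$. The set
\[
\{x\in(\R/\Z)^\Gamma:\ \|x(hg)-x(g)-q(h)\|\le\delta\text{ for all }g,h\}
\]
is non-empty, closed, and invariant under $(\gamma x)(g)=x(g\gamma)$. Let $X$ be a minimal subset of it and put $f(x)=x(e)$. Then $\|f(hx)-f(x)-q(h)\|\le\delta$. Hence $\|f(x)-f(y)\|$ is at most $2\delta$ on $\RP(X)$, and at most $2k\delta$ on $\Seq(X)$.

Compose $f$ with a Borel section of $X\to X/\Seq(X)$. The resulting function $f_0$ satisfies
\[
f_0(h\xi)-f_0(\xi)\equiv q(h)+c(h,\xi)\pmod 1,\qquad|c(h,\xi)|\le(2k+1)\delta,
\]
for a real Borel function $c$. The function $q(h)+c(h,\xi)$ satisfies the cocycle identity modulo $1$, with a real error of at most $(6k+4)\delta<1$. So it is a real cocycle. Its integral against the invariant measure of $X/\Seq(X)$ is a homomorphism at bounded distance from $q$, a contradiction.
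\end{proof}

Theorem \ref{thm:main} follows from Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:qm}.

\section{Lattices for which $\RP(X)$ is an equivalence relation}\label{sec:examples}

\subsection{Counting open cells}

Suppose $G$ is split over $\R$, so that $M$ is finite. Each root determines a one-parameter rotation subgroup of $K$. Let $w_j$ be a quarter turn in the subgroup of $\alpha_j$, and put
\[
h_j=(w_1\cdots w_{j-1})\,w_j^{-2}\,(w_1\cdots w_{j-1})^{-1}\in M.
\]
This is a half turn in the subgroup of $\beta_j$. For $E\subset\{1,\dots,\ell\}$, let $h_E$ be the product of the $h_j$, $j\in E$, in increasing order. Let $\cl H\subset M$ be the set of all these products.

\begin{lem}\label{lem:count}
If $\cl H=M$, then $\kappa(G)=1$. If $|M|/2<|\cl H|<|M|$, then $\kappa(G)=2$.
\end{lem}

\begin{proof}
In the universal cover of $\SL_2(\R)$, identify the quotient by $B$ with the line of angles. The points $uB$, $u\in N^-$, have angles in $(-\pi/2,\pi/2)$, and the open $N$-orbits are the intervals $(i\pi,(i+1)\pi)$, $i\in\Z$. So the elements $m(u)$, $e\neq u\in U_{-\alpha_j}$, are $w_j$ and $w_j^{-1}$ up to multiplication by $A$, and both occur. It follows that $\cl W=\cl H\,w_1\cdots w_\ell\,A$.

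The open cells $N\sigma B/B$, $\sigma\in Mw_0$, are disjoint subsets of $G/B=K$. They are permuted by right translation by $M$, so each has Haar measure $1/|M|$. By Lemma \ref{lem:sigma}(1), $\Sigma/B$ is the closure of the union of $|\cl H|$ of them. Thus $\Sigma=G$ exactly when $\cl H=M$. If $|\cl H|>|M|/2$, the symmetric set $\Sigma\cap K$ has measure greater than $1/2$, and so its square is $K$.
\end{proof}

In a simply connected Chevalley group over $\R$, the elements $h_j=\beta_j^\vee(-1)$ commute and generate $M$. So $\cl H=M$ there. The question is what happens in its covers.

\subsection{Proof of Theorem \ref{thm:examples}}

The invariant $\kappa$ does not increase under passage to a quotient by a finite central subgroup. For (1) and (2) it therefore suffices to treat the universal cover.

\emph{Complex groups.} In a simply connected complex group, the elements $m(u)$ attached to $\alpha$ form a coset of $\alpha^\vee(\C^*)$. Hence $\cl W$ is invariant under all the groups $\beta_j^\vee(\C^*)$, which generate $MA$. So $N\cl WN=D$ and $\kappa=1$. This proves (1).

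\emph{The double cover of $\SL_n(\R)$, $n\ge3$.} Here $K=\operatorname{Spin}(n)$. Positive roots are edges $ij$ of the complete graph on $n$ vertices, and the corresponding half turn is $\pm e_ie_j$ in the Clifford algebra. Each half turn has square $-1$. Two of them anticommute if the edges share exactly one vertex, and commute otherwise. Writing $+$ for symmetric difference, we get
\[
h_Eh_{E'}=(-1)^{c(E,E')}h_{E+E'},
\]
where
\[
c(E,E')=|E\cap E'|+\#\{(\epsilon,\epsilon')\in E\times E':\ \epsilon'<\epsilon,\ \epsilon\text{ and }\epsilon'\text{ share one vertex}\}.
\]
The form $c$ is bilinear modulo $2$. If $\Delta$ is a triangle, then $h_\Delta=\pm1$.

For $n=4$ use the reduced word $s_1s_2s_3s_1s_2s_1$, which orders the edges lexicographically. For $\Delta=\{12,13,23\}$ and $\Delta'=\{12,14,24\}$ we have $c(\Delta,\Delta')=1+2=3$. Hence, for every $E$, the signs $h_{E+\Delta'}/h_E$ and $h_{E+\Delta+\Delta'}/h_{E+\Delta}$ are opposite. The four products involved all equal $\pm h_E$, so one of them is $-h_E$. Thus $\cl H=-\cl H$.

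For $n=3$ use $s_1s_2s_1$. The eight sets $E$ form four pairs $\{E,E+\Delta\}$, and distinct pairs have distinct images in $\SL_3(\R)$. The functional $c(\cdot,\Delta)$ is non-zero modulo $2$, since $c(\{12\},\Delta)=1$. So $h_{E+\Delta}=h_E$ for exactly two of the four pairs. Thus $|\cl H|=6$ and $|M|=8$, and $\kappa=2$.

\emph{The split groups in (2).} Their diagrams contain a subdiagram of type $A_3$ consisting of long roots. The simply connected Chevalley group over $\R$ has fundamental group of order two, generated by the rotation subgroup of a long root \cite{St}. Choose a reduced word that begins with the word used above for this $A_3$. By the case $n=4$, the set $\cl H$ in the double cover is invariant under the kernel of the covering. It also maps onto the group $M$ of the linear group. Hence $\cl H=M$, which proves (2).

\emph{The groups $\SL_n(\Z)$.} The case $n=2$ has rank one, and $n\ge4$ is covered by (2). The subgroup of $\SL_3(\Z)$ consisting of the matrices that are upper unitriangular modulo $4$ lifts to the double cover of $\SL_3(\R)$; see \cite{Kar}. So this cover is admissible, and $\wid(\SL_3(\Z))=2$. This proves (3).

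\emph{The groups $\Sp_{2n}(\Z)$, $n\ge2$.} Here $\pi_1(G)=\Z$. By a theorem of Deligne \cite{Del} (see also \cite[Section 3.2]{FP}), the intersection of the finite index subgroups of $\tilde\Gamma$ is exactly $2\Z$. So the admissible covers are the trivial one and the double cover. In the latter,
\[
K=\{(k,\zeta)\in\operatorname U(n)\times\operatorname U(1):\ \det k=\zeta^2\},
\]
and $M$ is the abelian subgroup in which $k$ is diagonal with entries $\pm1$.

The rotation subgroups of short roots lie in $\operatorname{SU}(n)$. Their half turns change two signs and have $\zeta=1$. Products of them fill the subgroup $\{\zeta=1\}$, which has index four in $M$. Each of the $n$ long roots has a half turn with $\zeta=\pm\sqrt{-1}$. The products of these take as values of $\zeta$ a run of $n+1$ consecutive powers of $\sqrt{-1}$. Thus
\[
|\cl H|/|M|=\min(n+1,4)/4,
\]
and Lemma \ref{lem:count} gives (4). \qed

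\section{Higher order relations and Bohr sets}\label{sec:appl}

\subsection{The relations $\RP^{[d]}(X)$}

We recall the definition in \cite[Section 8.2]{GGY}. For $F\subset\{0,1\}^d$ and $h\in\Gamma$, let $[h]_F\in\Gamma^{\{0,1\}^d}$ equal $h$ on $F$ and $e$ elsewhere. The \textbf{face group} $\cl F^{[d]}$ is generated by the $[h]_F$ with $F=\{\omega:\omega_i=1\}$ for some $i$. A pair $(x,y)$ lies in $\RP^{[d]}(X)$ if there are nets $x_i\to x$, $y_i\to y$ and $f_i\in\cl F^{[d]}$ such that $f_i(\omega)x_i$ and $f_i(\omega)y_i$ have a common limit for each $\omega\ne\vec0$.

\begin{cor}
If $\Gamma$ is an irreducible lattice with $\wid(\Gamma)=1$ and $(\Gamma,X)$ is minimal, then $\RP^{[d]}(X)=\Seq(X)$ for all $d\ge1$. In particular $\RP^{[d]}(X)$ is an equivalence relation, and the quotient by it is the maximal equicontinuous factor.
\end{cor}

\begin{proof}
Clearly $\RP^{[d]}(X)\subset\RP(X)$. Let $\Gamma_d$ be the $d$-th term of the lower central series. By Theorem \ref{thm:main} the rank is at least two, so $\Gamma$ has finite abelianization. Hence the finitely generated nilpotent group $\Gamma/\Gamma_d$ is finite.

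Let $h\in\Gamma_d$. The commutator of $[g]_F$ and $[g']_{F'}$ is $[[g,g']]_{F\cap F'}$. So $\cl F^{[d]}$ contains $[h]_F$ for each face $F=\{\omega':\omega'\ge\omega\}$ with $\omega\ne\vec0$. By downward induction on $\omega$, it contains each $[h]_{\{\omega\}}$, $\omega\ne\vec0$. Therefore it contains the element equal to $h$ at all non-zero vertices. As $\Gamma_d$ has the same regionally proximal relation as $\Gamma$, we get $\RP(X)\subset\RP^{[d]}(X)$.
\end{proof}

\subsection{Syndetic sets}

A set $S\subset\Gamma$ is \textbf{syndetic} if finitely many left translates of $S$ cover $\Gamma$. A \textbf{Bohr neighborhood} is the preimage of an identity neighborhood under a homomorphism to a compact group.

\begin{cor}
If $\wid(\Gamma)=1$ and $S\subset\Gamma$ is syndetic, then $SS^{-1}SS^{-1}$ contains a Bohr neighborhood. For $\SL_n(\Z)$, $n\ge4$, and $\Sp_{2n}(\Z)$, $n\ge3$, it contains a congruence subgroup.
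\end{cor}

\begin{proof}
Let $X$ be a minimal subset of the orbit closure of $1_S$ under $(\gamma x)(g)=x(g\gamma)$. The open set $U=\{x\in X:x(e)=1\}$ is non-empty, since $S$ is syndetic. If $\gamma U\cap U\ne\emptyset$, then $\gamma\in SS^{-1}$.

Let $\pi:X\to X/\Seq(X)$ be the factor map. Factor maps of minimal systems are semi-open, so $\pi(U)$ has an interior point $\xi$. The set of $\gamma$ with $\gamma\xi\in\pi(U)$ contains a Bohr neighborhood. For such a $\gamma$, choose $x,y\in U$ over $\xi$ and $\gamma\xi$, respectively. Then $(\gamma x,y)\in\Seq(X)=\RP(X)$.

By minimality, $\Gamma(U\times U)$ is a neighborhood of the diagonal. So for some $h\in\Gamma$ both $h\gamma U$ and $hU$ meet $U$. Hence $\gamma=h^{-1}(h\gamma)\in SS^{-1}SS^{-1}$.

For the groups listed, every finite dimensional unitary representation factors through a congruence quotient \cite{BMS,Mar}. So every Bohr neighborhood contains a congruence subgroup.
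\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Questions relating to other subgroups}

Theorem \ref{thm:main} concerns lattices in real groups. Step 5 of Proposition \ref{prop:glue} uses Lie theory, and the proof of Theorem \ref{thm:zero} uses finite covolume.

\begin{question}
Is there a similar formula for $S$-arithmetic lattices? What is the width of $\SL_2(\Z[1/p])$?
\end{question}

\begin{question}
Can a discrete Zariski dense subgroup of infinite covolume in a non-compact simple Lie group have finite width?
\end{question}

\subsection{Questions relating to general groups}

Amenability is sufficient for width one, and by Theorem \ref{thm:examples} it is not necessary. By Proposition \ref{prop:qm}, the absence of nontrivial quasimorphisms is necessary. The group $\SL_3(\Z)$ shows that it is not sufficient.

\begin{problem}
Characterize the countable groups of width one.
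\end{problem}

\appendix
\section{}

\subsection{Proof of Lemma \ref{lem:sigma}}

(1) For $a\in A$ and $e\ne u\in U_{-\alpha}$, we have
\[
m(aua^{-1})=a\,m(u)\,a^{-1}=a\,s_\alpha(a)^{-1}m(u).
\]
So the set of elements $m(u)$ is invariant under the one-parameter subgroup of $A$ in the direction of $\alpha^\vee$. Hence $\cl W$ is invariant under the one-parameter subgroups of all the $\beta_j^\vee$, which generate $A$. By (G3) and (G4),
\[
u_1\cdots u_\ell\in N\,m(u_1)\cdots m(u_\ell)\,N\subset D .
\]
This gives $\cl W\subset N(N^-\cap D)N$. To obtain $\Sigma=\overline{N\cl WN}$, it remains to show that the products $u_1\cdots u_\ell$ are dense in $N^-$.

Let $P=MB$, and let $P_j$ be the parabolic subgroup generated by $P$ and $U_{-\alpha_j}$. The closed set $P_1\cdots P_\ell$ contains $D$, so it is $G$. Each set $P_{j+1}\cdots P_\ell$ is left $P$-invariant, and $(U_{-\alpha_j}\setminus\{e\})P$ is dense in $P_j$. By downward induction on $j$, the sets $u_j\cdots u_\ell P$ have dense union in $P_j\cdots P_\ell$. Take $j=1$. Since multiplication $N^-\times P\to G$ is an open embedding, the products $u_1\cdots u_\ell$ are dense in $N^-$.

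(2) Symmetry is clear, and bi-invariance follows from (1). Hence $\Sigma^k=(\Sigma\cap K)^kB$, which is closed. The sets $\Sigma^k$ cover $G$. By Baire's theorem one of them is a neighborhood of $e$. Since $K$ is compact and connected, a further power contains $K$, and so equals $G$.

(3) Let $\bar G$ be the adjoint group. Identify $\bar G/B$ with its maximal compact matrix group, and lift its Riemannian metric to all covers. The arcs
\[
t\mapsto\exp(tH)\xi,\qquad0\le t\le1,\quad H\in\mathfrak n\cup\mathfrak n^-,\quad\xi\in\bar G/B,
\]
form a semialgebraic family. So each matrix entry has a uniformly bounded number of intervals of monotonicity along them, and their lengths are bounded by a constant $c$.

Consequently, in any cover $G'$, an element of $\Sigma$ moves each point of $G'/B$ by at most $3c$. If $\kappa(G')\le k$, then $G'/B$ is the image of a ball of radius $3kc$ in $\tilde G/B$. This bounds its volume, and hence the degree of the cover. \qed

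\subsection{Reduction to metrizable systems}

\begin{lem}\label{lem:metric}
Let $\Gamma$ be countable. If $\Seq=\RP^k$ for all metrizable minimal $\Gamma$-systems, then this holds for all minimal $\Gamma$-systems.
\end{lem}

\begin{proof}
A minimal system $X$ is the inverse limit of its metrizable factors $X_i$. Let $(x,y)\in\Seq(X)$. Its image lies in $\Seq(X_i)$ for each $i$. So the regionally proximal chains of length $k$ joining the images of $x$ and $y$ form an inverse system of non-empty compact sets. A point of the inverse limit is a chain in $X$ whose steps are regionally proximal in every $X_i$. Open sets and neighborhoods of the diagonal in $X$ have bases pulled back from the $X_i$. Hence these steps lie in $\RP(X)$.
\end{proof}

\end{document}
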